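\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\RR{\mathbb{R}}
\def\X{\mathcal X}
\def\LL{\mathcal L}
\def\uT{\overline{T}{}}
\def\uE{\overline{E}{}}
\def\uF{\overline{F}{}}
\def\uU{\overline{U}{}}
\def\uM{\overline{M}{}}
\def\eps{\varepsilon}
\def\lcm{\operatorname{lcm}}

\begin{document}
\title{Convergence and invariant distributions of imprecise Markov chains on arbitrary state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop a limit theory for imprecise Markov chains on an arbitrary measurable space, assuming neither irreducibility, aperiodicity, minorisation nor any topology. If Doeblin's condition holds locally and the probability mass does not escape, the imprecise distributions of the chain are asymptotically limit periodic in total variation. If it holds globally, they are asymptotically periodic, and all invariant imprecise distributions are built from finitely many basic ones, which the chain permutes. For operators continuous from above, this decomposition is equivalent to Doeblin's condition, and we also give a necessary and sufficient condition for unique convergence. Finally, under Doeblin's condition the increments of undiscounted value iteration over a fixed number of steps converge uniformly, whether or not the optimality equation has a solution.

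\medskip\noindent
{\bfseries Math. subj. class. (2020)} 60J05, 60J10, 47H07, 90C40
\end{abstract}

\section{Introduction}
An \emph{imprecise Markov chain} assigns to each state a convex set of possible transition laws. The upper expectation of a function $f$ of the state after $n$ steps is $\uT^nf$, where $\uT$ is a monotone sublinear operator, so the long term behaviour of the chain is governed by the iterates of a nonlinear map. The model goes back to the Markov set-chains of \citet{hartfiel} and was developed by \citet{skulj09} and \citet{dhq}. The same operators occur in the theory of sublinear expectations and in dynamic programming.

For finitely many states much is known. \citet{dhq} and \citet{hermans} determined when the chain converges to a unique limit. \citet{skulj13} studied chains whose limit depends on the initial distribution. He classified the extremal invariant distributions by means of minimal permanent classes, and left open the description of the other invariant distributions and of periodic behaviour. The spectral theorem of \citet{akian}, which extends work of \citet{schweitzer}, implies that every orbit $\{\uT^nf\}$ is asymptotically periodic. \citet{debock} give accessibility criteria for the convergence of all orbits, and time averages are treated by \citet{tjoens} and \citet{sangalli}.

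For infinitely many states, the convergence theorems known to us concern a unique limit and rest on a contraction estimate. The most recent are the nonlinear Harris theorems of \citet{zhao1,zhao2}. Decomposition theorems exist for upper expectations that are invariant under a deterministic map \citep{feng,song}, but these do not describe the iterates of a transition operator. The classical theory goes much further. Under the condition of \citet{doeblin}, a precise chain on any measurable space splits into finitely many cyclically moving classes \citep{yosida,doob}, and unique convergence is characterised without any rate assumption \citep{orey,kulik,scheutzow}. The subject of this paper is the imprecise counterpart of that theory.

The existing proofs do not carry over. The classical ones use spectral theory or decompose the space into closed classes, whereas $\uT$ is nonlinear and mass that can stay in a class may also be able to leave it. The periodicity theorem of Akian and Gaubert relies on the finite-dimensional theorem of \citet{nussbaum} and \citet{sine}. Compactness is no substitute: unlike a precise one, a compact imprecise transition operator can have an irrational rotation as an orbit (Example~\ref{ex-compact}).

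The right assumption turns out to be Doeblin's original one: sets that are small for some reference probability have upper transition probability bounded away from one. Every finite chain satisfies it, and it allows several closed classes as well as periodicity. We prove four theorems.
\begin{itemize}
\item Theorem~\ref{thm-periodic} assumes that most of the mass stays in sets on which Doeblin's condition holds. We call this \emph{tightness}. The imprecise distributions can then be approximated in total variation, to any accuracy, by eventually periodic sequences. For countable chains that are continuous from above, tightness is also necessary.
\item Theorem~\ref{thm-unique} shows that a chain that is continuous from above, on a countably generated space, converges uniquely if and only if it is tight and satisfies an accessibility condition.
\item Theorem~\ref{thm-class} assumes Doeblin's condition on the whole space. It gives finitely many imprecise distributions, permuted by the chain, that describe every limit, every period and every invariant imprecise distribution. For chains that are continuous from above, such a description exists only under Doeblin's condition.
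\item Theorem~\ref{thm-reward} adds rewards. Under Doeblin's condition the value iterates $f_n$ satisfy $f_{n+d}-f_n\to d\chi$ uniformly, with $d$ depending only on the Doeblin constant.
\end{itemize}
The contribution of the first three theorems lies in the infinite case. The last one extends the periodicity theorem of Akian and Gaubert to arbitrary state spaces and to operators without an eigenvector, and in the latter respect we have not found it in the literature even for finitely many states. Doeblin's condition has been used for decision processes before, by \citet{kurano} among others, to obtain optimal policies.

All four results come from one observation. Along a process that is optimal for one orbit, its difference with any other orbit is a bounded submartingale, so it is almost constant for long stretches of time. Doeblin's condition forces two of the resulting level sets to intersect, and this produces a period. The use of martingales to find finitely many classes in an inhomogeneous chain is due to \citet{blackwell} and \citet{cohn}. We work directly with the operators, so no measurable selections are needed.

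Section~\ref{s-model} fixes the model. Section~\ref{s-steady} introduces Doeblin sets and steady states and derives two estimates. The main theorems are proved in Section~\ref{s-main}, which ends with examples on the role of the assumptions.

\section{Imprecise Markov chains}\label{s-model}
Let $(\X,\mathcal A)$ be a measurable space of \emph{states}. All sets of states are taken from $\mathcal A$, and a countable $\X$ carries its power set. A \emph{gamble} is a bounded measurable real function, and $\LL$ is the space of gambles with the supremum norm. An \emph{expectation functional} is a positive linear functional $P$ on $\LL$ with $P(1)=1$. We write $P(A)$ for $P(1_A)$. Countable additivity is not required.

Following \citet{skulj13}, an \emph{imprecise expectation functional (IEF)} is a non-empty, convex, weak$^*$ closed set $E$ of expectation functionals. Its \emph{upper expectation} is $\uE(f)=\max_{P\in E}P(f)$. By the Hahn--Banach theorem, the upper expectations are exactly the sublinear functionals with $\uE(f)\le\sup f$, and a linear functional belongs to $E$ if and only if it is dominated by $\uE$. The IEF $E_x$ has $\uE_x(f)=f(x)$, and the \emph{vacuous} IEF $V$ has $\overline V(f)=\sup f$. We put
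\[
\|E-F\|=\sup_{\|f\|\le1}|\uE(f)-\uF(f)|,\qquad \|f\|_E=\max\{\uE(f),\uE(-f)\}.
\]
The first expression is the \emph{total variation} distance. It is a complete metric, and convergence of IEFs refers to it. The second is a seminorm with $|\uE(f)-\uE(g)|\le\|f-g\|_E$ and $\|f\|_V=\|f\|$.

An \emph{imprecise transition operator (ITO)} $T$ assigns an IEF $T(\cdot|x)$ to every state, in such a way that $\uT f(x):=\uT(f|x)$ is a gamble for every $f\in\LL$. The chain with initial IEF $E$ has at time $n$ the IEF $ET^n$, whose upper expectation is $\uE\,\uT^n$. An IEF is \emph{invariant} if $ET=E$. The strong and weak accessibility relations of \citet{skulj13} and \citet{dhq} take the form
\[
x\stackrel{n}{\rightarrow}A\ \text{ if }\ \uT^n1_A(x)=1,\qquad
x\stackrel{n}{\rightsquigarrow}A\ \text{ if }\ \uT^n1_A(x)>0 .
\]

An IEF is \emph{continuous} (from above) if $\uE(f_j)\downarrow0$ whenever $f_j\downarrow0$ pointwise, and $T$ is continuous if every $T(\cdot|x)$ is. Continuity is assumed only where stated. It passes from $E$ and $T$ to $ET^n$, and it is preserved by finite maxima of upper expectations and by limits in total variation. A continuous IEF $E$ has two further properties.
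\begin{enumerate}[(C1)]
\item Its elements are countably additive, and $\uE(f_j)\to\uE(f)$ whenever $f_j\to f$ pointwise and boundedly. This holds because $\sup_{i\ge j}|f_i-f|\downarrow0$.
\item There is a probability measure $\lambda$ such that $\uE(1_A)\to0$ as $\lambda(A)\to0$. This is the Bartle--Dunford--Schwartz theorem \citep[Theorems IV.9.1 and IV.9.2]{dunford}.
\end{enumerate}

To treat chains with and without rewards together, we use the following notion.
\begin{definition}
A map $B\colon\LL\to\LL$ is a \emph{Bellman operator} for $T$ if $f\mapsto Bf(x)$ is convex for every $x$ and $Bf-Bg\le\uT(f-g)$ for all gambles $f$ and $g$.
\end{definition}
Examples are $\uT$ itself and the operator $f\mapsto g+\uT f$, whose iterates are upper expectations of sums of $g(X_k)$. Another is $Bf(x)=\sup_a(r(x,a)+P_{x,a}(f))$ with bounded rewards $r$, where $\uT f(x)=\sup_aP_{x,a}(f)$, provided that both suprema are measurable. A Bellman operator is monotone, commutes with the addition of constants and is non-expansive. Hence $B^n$ is a Bellman operator for $T^n$.

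\begin{lemma}\label{lem-subgradient}
For every gamble $h$, state $x$ and $n\ge0$ there is a $Q\in E_xT^n$ such that $B^nh(x)-B^ng(x)\le Q(h-g)$ for all gambles $g$.
\end{lemma}
\begin{proof}
The continuous convex function $g\mapsto B^ng(x)$ has a subgradient $Q$ at $h$, which gives the inequality. Moreover, $Q(g)\le B^n(h+g)(x)-B^nh(x)\le\uT^ng(x)$ for every $g$.
\end{proof}

\section{Doeblin sets and steady states}\label{s-steady}
\subsection{Doeblin sets and tightness}
\begin{definition}
A set $S$ is a \emph{Doeblin set} if there are an expectation functional $\lambda$, an integer $m\ge1$ and an $\eps\in(0,1)$ such that
\begin{equation}\label{eq-doeblin}
\lambda(A)\le\eps\quad\Longrightarrow\quad\uT^m1_A(x)\le1-\eps\ \text{ for all }x\in S .
\end{equation}
If $\X$ is a Doeblin set, we say that $T$ satisfies \emph{Doeblin's condition}.
\end{definition}
A Doeblin set always comes with a fixed choice of $\lambda,m,\eps$, and we put $N=\lfloor1/\eps\rfloor$. A set $A$ is \emph{heavy} if $\lambda(A)>\eps$. Among any $N+1$ heavy sets, two intersect.

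\begin{definition}
An IEF $E$ is \emph{tight} if for every $\theta>0$ there are a Doeblin set $S$ and a time $t_0$ such that
\begin{equation}\label{eq-tight}
\uE(\uT^t1_{S^c})\le\theta\quad\text{for all }t\ge t_0 .
\end{equation}
\end{definition}
Under Doeblin's condition every IEF satisfies \eqref{eq-tight} with $S=\X$ and $\theta=0$.

\begin{example}\label{ex-basic}
\begin{enumerate}[(i)]
\item Every ITO on $n$ states satisfies Doeblin's condition with $N=n$. Take $\lambda$ uniform and $1/(n+1)<\eps<1/n$.
\item If $T$ is continuous, every finite set is a Doeblin set by (C2). On a countable space, tightness of $\{ET^n\}$ in the usual sense therefore implies that $E$ is tight.
\item On $\RR^k$ let $X_{n+1}=\Phi(X_n,a_n)+\xi_n$. Here $a_n$ is an unknown element of a countable set, $\Phi$ is merely measurable, and the $\xi_n$ are independent with a common density and finite mean. Thus $\uT f(x)=\sup_a\mathbb E f(\Phi(x,a)+\xi_0)$. Suppose that $|\Phi(x,a)|\le\alpha|x|+c$ with $0\le\alpha<1$. Bounded translates of a density form a precompact set in $L^1$, so $T$ is continuous and every ball is a Doeblin set. By induction, the upper expectation of $|X_n|$ given $X_0=x$ is at most $\alpha^n|x|+(c+\mathbb E|\xi_0|)/(1-\alpha)$. Hence every $E_x$ is tight. If $\Phi$ is bounded, Doeblin's condition holds. The noise may have a small support, so there can be many closed classes and periods.
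\end{enumerate}
\end{example}

\subsection{Steady states}
The result of this subsection holds for every ITO. Let $B$ be a Bellman operator, $h$ a gamble, and $\{h_j\}$ a family of $R$ gambles with $\|h-h_j\|\le\beta$, where $\beta\ge1$. Put
\[
Z_k^j=B^kh-B^kh_j .
\]
The vector $Z_k=(Z_k^j)_j$ takes values in $[-\beta,\beta]^R$. We write $|\cdot|$ for the maximum norm of a vector. Fix an integer $L\ge1$ and $\eta\in(0,1)$.

\begin{definition}
A state $x$ is \emph{steady} at time $k\ge L$ if, for $n=0,\dots,L$, the set
\begin{equation}\label{eq-An}
A_n=\{y\colon|Z_{k-n}(y)-Z_k(x)|\le\eta\}
\end{equation}
satisfies $\uT^n1_{A_n}(x)\ge1-\eta$.
\end{definition}
Thus a steady state leads almost strongly to states where $Z$ has almost the same value. The next lemma says that the upper expectation of a component of $Z$ is almost attained on steady states.

\begin{lemma}\label{lem-steady}
There is an integer $J$, depending only on $R$, $\beta$ and $\eta$, with the following property. Let $I$ be a set of $J$ positive multiples of $L$, let $K\ge\max I$, let $E$ be an IEF and let $i$ be an index. Then there are $k\in I$, $P\in ET^{K-k}$ and a set $G$ of states steady at time $k$ such that
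\[
P(G)\ge1-\eta\qquad\text{and}\qquad\uE(Z^i_K)\le P(Z^i_k)+\eta .
\]
\end{lemma}
\begin{proof}
Put $\kappa=\eta/(4R\beta^2)$ and
\[
W_k=Z_k^i+\kappa\sum_j(Z^j_k+\beta)^2 ,
\]
so that $Z^i_k\le W_k\le Z^i_k+\eta$. Fix $x$ and $n\le k$, and write $z=Z_k(x)$. Lemma~\ref{lem-subgradient}, applied to $B^{k-n}h$, gives a single $Q\in E_xT^n$ with $Q(Z^j_{k-n})\ge z^j$ for all $j$. We have
\[
(Z^j_{k-n}+\beta)^2=(z^j+\beta)^2+2(z^j+\beta)(Z^j_{k-n}-z^j)+(Z^j_{k-n}-z^j)^2 ,
\]
and the middle term has non-negative expectation under $Q$. Hence
\begin{equation}\label{eq-energy}
\uT^nW_{k-n}(x)\ge Q(W_{k-n})\ge W_k(x)+\kappa\,Q(|Z_{k-n}-z|^2).
\end{equation}
In particular $W_k\le\uT W_{k-1}$, so $\uT^nW_{k-n}$ is non-decreasing in $n$.

For $k\ge L$ let $D_k=\uT^LW_{k-L}-W_k\ge0$. If $D_k(x)\le\kappa\eta^3$ and $n\le L$, then \eqref{eq-energy} gives $Q(|Z_{k-n}-z|^2)\le\eta^3$, and so $Q(A_n^c)\le\eta$. Therefore all states in $\{D_k\le\kappa\eta^3\}$ are steady at time $k$.

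The numbers $c_k=\uE(\uT^{K-k}W_k)$, $0\le k\le K$, are non-increasing and lie in $[-\beta,\beta+1]$. Take $J\ge(2\beta+1)/(\kappa\eta^4)$. Then some $k\in I$ has $c_{k-L}-c_k\le\kappa\eta^4$. Choose $P\in ET^{K-k}$ with $P(W_k)=c_k$. Then $P(D_k)\le c_{k-L}-c_k\le\kappa\eta^4$, so $G=\{D_k\le\kappa\eta^3\}$ satisfies $P(G)\ge1-\eta$. Finally, $\uE(Z_K^i)\le c_K\le c_k\le P(Z^i_k)+\eta$.
\end{proof}

\subsection{Periods and finite approximations}
We apply Lemma~\ref{lem-steady} twice. First we compare an orbit with its own time shifts.

\begin{proposition}\label{prop-period}
Let $S$ be a Doeblin set. Let $d$ be a common multiple of $1,\dots,2N$, or only of $1,\dots,N$ if $S=\X$, and let $q$ be a multiple of $d$. Given $t_0$ and $b,\delta>0$, there is an $n_0$ with the following property. Suppose that $E$ satisfies \eqref{eq-tight} and that $f_n=B^nf$ is an orbit with $\|f_1-f_0\|\le b$. Then for every $n\ge n_0$ and either choice of sign there are $k\le n$ and $P\in ET^{n-k}$ with
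\[
\uE(f_n-f_{n\pm d})\le\mp\frac dq\,P(f_{k+q}-f_k)+8\theta\|f_d-f_0\|+\delta .
\]
\end{proposition}
\begin{proof}
Take $h=f_q$ and $h_j=f_{q+j}$ for $-q\le j\le q$, so that
\[
Z^j_k=f_{q+k}-f_{q+k+j}.
\]
By non-expansiveness we may take $\beta=\max\{1,qb\}$. Let $L=m+2N$, and choose $\eta<\eps/2$ with $(6d+2db+1)\eta\le\delta$. Put $n_0=q+JL+t_0$. For $n\ge n_0$ apply Lemma~\ref{lem-steady} with $I=\{L,\dots,JL\}$, $K=n-q$ and $i=\pm d$. It gives $k$, $P$ and $G$, with $K-k\ge t_0$.

Let $G'$ be the set of states $x$ such that $\uT^l1_{S^c}(x)\le1/2$ for at least $N+1$ values $l\in\{0,\dots,2N\}$. Outside $G'$ we have $\sum_{l=0}^{2N}\uT^l1_{S^c}>(N+1)/2$. By \eqref{eq-tight}, each term of this sum has expectation at most $\theta$ under $P$. Hence $P(G')\ge1-4\theta$.

Fix $x\in G\cap G'$ and write $a_j=Z^j_k(x)$. If $A$ is not heavy, then $\uT^m1_A\le1-\eps+\eps1_{S^c}$. For each of the above values $l$ this gives $\uT^{l+m}1_A(x)\le1-\eps/2<1-\eta$. Since $x$ is steady, the set $A_{l+m}$ of \eqref{eq-An} is therefore heavy. Two of these sets intersect, so there is a state $y\in A_t\cap A_{t+p}$ for some $t$ and some $1\le p\le2N$. If $S=\X$, we can use $l=0,\dots,N$ and obtain $p\le N$. In both cases $p$ divides $d$.

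For $-q\le j\le q-p$ the definition of $Z$ gives
\[
Z^{j+p}_{k-t-p}=Z^p_{k-t-p}+Z^j_{k-t}.
\]
Evaluating at $y$, we get $|a_{j+p}-a_p-a_j|\le3\eta$. Since $a_0=0$, it follows that $|a_{lp}-la_p|\le3|l|\eta$ whenever $|lp|\le q$. Taking $lp=\pm d$ and $lp=q$ shows that
\[
\Big|Z^{\pm d}_k\mp\frac dqZ^q_k\Big|\le6d\eta\quad\text{on }G\cap G'.
\]
On all of $\X$ the left-hand side is at most $2\|f_d-f_0\|\le2db$. Therefore
\[
\uE(Z_K^{\pm d})\le P(Z_k^{\pm d})+\eta\le\pm\frac dqP(Z^q_k)+6d\eta+2(4\theta+\eta)\|f_d-f_0\|+\eta .
\]
This is the required inequality, with $q+k$ in the role of $k$.
\end{proof}

Next we compare the orbits of unrelated gambles.

\begin{proposition}\label{prop-net}
Let $S$ be a Doeblin set, let $E$ satisfy \eqref{eq-tight}, and let $c\ge1$ and $\delta>0$. There are a time $t_1$ and a finite set $\mathcal N$ of gambles of norm at most $c$ such that, for every gamble $g$ with $\|g\|\le c$, some $g'\in\mathcal N$ satisfies
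\begin{equation}\label{eq-close}
\|B^tg-B^tg'\|_E\le2c\theta+\delta\quad\text{for all }t\ge t_1 .
\end{equation}
\end{proposition}
\begin{proof}
Choose $\eta<\eps$ with $(10+2c)\eta\le\delta$, and an integer $R>(4c/\eta+1)^N$. Let $L=m$, let $J$ correspond to $R$, $\beta=2c$ and $\eta$, and put $t_1=JR^2m+t_0$. We show that among any $R$ gambles $g_1,\dots,g_R$ of norm at most $c$, two satisfy \eqref{eq-close}. A maximal family in which no two members satisfy \eqref{eq-close} is then finite and can serve as $\mathcal N$.

Let $Y_k^j=B^kg_j-B^kg_1$. Call a point $a\in[-2c,2c]^R$ \emph{popular} at time $k$ if the set $\{|Y_k-a|\le2\eta\}$ is heavy. Take a maximal family of such points with mutual distances greater than $4\eta$. It has at most $N$ members, since the corresponding heavy sets are disjoint. By the choice of $R$ and the pigeonhole principle, there are indices $i\ne l$ such that $|a_i-a_l|\le\eta$ for all its members. Every popular point lies within $4\eta$ of a member, so
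\begin{equation}\label{eq-pair}
|a_i-a_l|\le9\eta\quad\text{for every point $a$ that is popular at time }k .
\end{equation}
The pair $(i,l)$ depends on $k$, but there are fewer than $R^2$ pairs. Hence there is a set $I\subseteq\{m,2m,\dots,JR^2m\}$ of size $J$ such that one pair $(i,l)$ serves at all times $k-m$ with $k\in I$.

Let $t\ge t_1$. Apply Lemma~\ref{lem-steady} with $h=g_i$, $h_j=g_j$, $K=t$ and the index $l$, and let $x\in G\cap S$. Then $\uT^m1_{A_m}(x)\ge1-\eta>1-\eps$, so $A_m$ is heavy. As $Y^j=Z^1-Z^j$, we have $|Y_{k-m}-Y_k(x)|\le2\eta$ on $A_m$. Thus $Y_k(x)$ is popular at time $k-m$, and \eqref{eq-pair} gives $|Z^l_k(x)|=|Y^i_k(x)-Y^l_k(x)|\le9\eta$. Since $P(G\cap S)\ge1-\eta-\theta$, we obtain
\[
\uE(B^tg_i-B^tg_l)\le9\eta+2c(\eta+\theta)+\eta\le2c\theta+\delta .
\]
Exchanging $i$ and $l$ completes the proof.
\end{proof}

\section{Convergence and invariant IEFs}\label{s-main}
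\subsection{Asymptotic periodicity}
A tight chain may have infinitely many classes with unbounded periods. In general the period must therefore depend on the accuracy.

\begin{theorem}\label{thm-periodic}
\begin{enumerate}[(i)]
\item Let $E$ be tight. For every $\delta>0$ there are $d\ge1$ and $n_0$ such that
\begin{equation}\label{eq-lp}
\|\uT^nf-\uT^{n'}f\|_E\le\delta\|f\|
\end{equation}
for all gambles $f$ and all $n,n'\ge n_0$ with $n\equiv n'\pmod d$. In particular, $\|ET^n-ET^{n'}\|\le\delta$ for these $n$ and $n'$.
\item Under Doeblin's condition, \eqref{eq-lp} holds in the supremum norm, and $d=\lcm(1,\dots,N)$ serves for every $\delta$.
\item If $\X$ is countable and $E$ and $T$ are continuous, then the conclusion of (i) holds only if $E$ is tight.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Define a pseudometric on the non-negative integers by
\[
\rho(n,n')=\sup_{\|f\|\le1}\|\uT^nf-\uT^{n'}f\|_E .
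\]
Since $\uT$ maps the unit ball into itself, $\rho(n+1,n'+1)\le\rho(n,n')$. So the limit $\rho_\infty(l)=\lim_n\rho(n,n+l)$ exists for every $l\ge0$.

We first show that $\rho$ is totally bounded. Let $\gamma>0$. By tightness and Proposition~\ref{prop-net}, there are $t_1$ and a finite subset $\mathcal N$ of the unit ball for which \eqref{eq-close} holds with $B=\uT$, $c=1$ and right-hand side $\gamma$. For $l\ge0$ and $g\in\mathcal N$, choose $\varphi_l(g)\in\mathcal N$ with $\|\uT^{t_1+l}g-\uT^{t_1}\varphi_l(g)\|_E\le\gamma$. If $\varphi_l=\varphi_{l'}$, then approximating an arbitrary $f$ by an element of $\mathcal N$ gives $\rho(t_1+l,t_1+l')\le4\gamma$. There are only finitely many maps $\mathcal N\to\mathcal N$, so the claim follows.

For all $n$ we have $|\rho(n,n+l)-\rho(n,n+l')|\le\rho(l,l')$. Together with total boundedness, this shows that $\rho(n,n+l)\to\rho_\infty(l)$ uniformly in $l$.

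Now take $\theta=\delta/32$, a Doeblin set satisfying \eqref{eq-tight}, and $d=\lcm(1,\dots,2N)$. Let $d'$ be any multiple of $d$. Apply Proposition~\ref{prop-period} with $d'$ in place of $d$, with $B=\uT$ and $b=2$, using the upper sign at time $n$ and the lower sign at time $n+d'$. Its last error term is arbitrarily small for large $n$, so
\[
\rho_\infty(d')\le2d'/q+16\theta
\]
for every multiple $q$ of $d'$. Hence $\rho_\infty(d')\le\delta/2$ for all multiples $d'$ of $d$. The uniform convergence now gives \eqref{eq-lp}.

(ii): Repeat the argument with $E=V$, $S=\X$, $\theta=0$ and $d=\lcm(1,\dots,N)$.

(iii): The sequence $\{ET^n\}$ is totally bounded, and its terms are continuous. Given $\theta$, take finitely many terms that form a $\theta/2$-net, and a finite set $S$ whose complement has upper probability at most $\theta/2$ under each of them. Then \eqref{eq-tight} holds, and $S$ is a Doeblin set by Example~\ref{ex-basic}.
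\end{proof}

For a tight $E$ it follows that $ET^{j!}$ converges, and that $ET^n$ converges if and only if $\|ET^{n+1}-ET^n\|\to0$. In continuous time the periodicity disappears.

\begin{corollary}
Let $\{T_t\}_{t\ge0}$ be ITOs with $\uT_{t+t'}=\uT_t\uT_{t'}$, and let $T_1$ satisfy Doeblin's condition. Then $\uT_tf$ converges uniformly as $t\to\infty$, for every gamble $f$.
\end{corollary}
\begin{proof}
Every $T_t$ with $t>0$ satisfies Doeblin's condition with the same $\lambda$ and $\eps$, and hence the same $d$. By Theorem~\ref{thm-periodic}\,(ii) for $T_{t/d}$, all sequences $\{\uT_{nt}g\}_n$ converge. Let $h=\lim_n\uT_nf$, so that $\uT_1h=h$. Applying $\uT_{k-nt}$ with an integer $k\ge nt$ gives $\|\uT_th-h\|\le\|\uT_{(n+1)t}h-\uT_{nt}h\|\to0$. So every $\uT_t$ fixes $h$, and $\|\uT_tf-h\|\le\|\uT_{\lfloor t\rfloor}f-h\|\to0$.
\end{proof}

\subsection{Unique convergence}
The next theorem extends the finite criteria of \citet{dhq} and \citet{hermans} to general spaces. For a precise chain, its accessibility condition says that the laws started from any two states are eventually not mutually singular, as in \citet{kulik}.

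\begin{theorem}\label{thm-unique}
Let $T$ be continuous and $\mathcal A$ countably generated. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an IEF $E_\infty$ such that $E_xT^n\to E_\infty$ for every state $x$.
\item Every $E_x$ is tight, and for any two states $x,y$ there is an $n$ such that, for all sets $A$, $x\stackrel{n}{\rightarrow}A$ implies $y\stackrel{n}{\rightsquigarrow}A$.
\end{enumerate}
In this case $ET^n\to E_\infty$ for every continuous IEF $E$.
\end{theorem}
\begin{proof}
Assume (i). The accessibility condition holds as soon as $\|E_xT^n-E_yT^n\|<1$. The limit $E_\infty$ is continuous. Let $\mathcal A_0$ be a countable algebra generating $\mathcal A$, and put
\[
S_l=\{x\colon\uT^n1_A(x)\le\uE_\infty(1_A)+1/4\text{ for all }n\ge l\text{ and }A\in\mathcal A_0\}.
\]
These sets are measurable and increase to $\X$. By (C1) and the monotone class theorem, the defining inequality extends to all $A\in\mathcal A$. So $S_l$ is a Doeblin set, by (C2) for $E_\infty$. Since $\lim_n\uT^n1_{S_l^c}(x)=\uE_\infty(1_{S_l^c})$ tends to $0$ as $l\to\infty$, every $E_x$ is tight.

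Assume (ii). By Theorem~\ref{thm-periodic}, for every $x$ and $n\ge0$ the sequence $E_xT^{j!-n}$ converges as $j\to\infty$. The limits define continuous ITOs $U_n$, and we write $U=U_0$. By (C1) and \eqref{eq-lp},
\[
\uT^n\uU_n=\uU,\qquad\uU\,\uUf(x)=\lim_i\lim_j\uT^{i!+j!}f(x)=\uU f(x).
\]
We show that $h=\uU f$ is constant for every $f$.

Let $g=e^h$ or $g=e^{-h}$. Since $\uU h=h$, Jensen's inequality gives $\uU g\ge g$ in both cases. Given $x$, choose $P\in E_xU$ with $P(g)=\uU g(x)\ge g(x)$. Then $P(\uU g)\le\uU\,\uU g(x)=P(g)$, so $\uU g=g$ almost surely under $P$. Hence there is a state $z$ with
\begin{equation}\label{eq-exact}
g(z)\ge g(x)\qquad\text{and}\qquad\uU g(z)=g(z).
\end{equation}

Suppose that $h(x)>h(y)$. Let $z$ be given by \eqref{eq-exact} for $x$ and $e^h$, and let $z'$ be given by it for $y$ and $e^{-h}$. Then $h(z)>h(z')$. Put $A=\{h=h(z)\}$. Some $Q\in E_zU$ has $Q(h)=h(z)$, and it also has $Q(e^h)\le e^{h(z)}$. Strict convexity forces $Q(A)=1$, so $\uU1_A(z)=1$. On the other hand, every $Q\in E_{z'}U$ satisfies
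\[
Q(e^{-h})\le e^{-h(z')}\le e^{-Q(h)}.
\]
Thus $h=h(z')$ almost surely under $Q$, and $\uU1_A(z')=0$.

For any $n$, the gamble $u=\uU_n1_A$ takes values in $[0,1]$ and satisfies $\uT^nu(z)=1$ and $\uT^nu(z')=0$. Hence $z\stackrel{n}{\rightarrow}\{u=1\}$, while $z'\stackrel{n}{\rightsquigarrow}\{u=1\}$ fails. This contradicts (ii).

So $E_xU=E_\infty$ does not depend on $x$. By (C1), $\uU\,\uT=\uT\,\uU=\uU$, so $E_\infty$ is invariant. The distance $\|E_xT^n-E_\infty\|$ is therefore non-increasing in $n$. It tends to $0$ along $n=j!$, which proves (i).

Finally, for any gambles $g_n$ in the unit ball, $\uT^ng_n-\uE_\infty(g_n)\to0$ pointwise and boundedly. By (C1), $\uE(\uT^ng_n)-\uE_\infty(g_n)\to0$ for every continuous $E$, which gives the last claim.
\end{proof}

\subsection{Classification of invariant IEFs}\label{ss-class}
In this subsection $T$ satisfies Doeblin's condition and $d=\lcm(1,\dots,N)$. By Theorem~\ref{thm-periodic}\,(ii), the limit $\uU=\lim_n\uT^{nd}$ exists uniformly on the unit ball. It is an upper transition operator that commutes with $\uT$, and there are numbers $\delta_n\to0$ with
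\begin{equation}\label{eq-U}
\|\uT^nf-\uU\,\uT^nf\|\le\delta_n\|f\| .
\end{equation}
The range of $\uU$ is the closed set $H=\{h\colon\uT^dh=h\}$, and $\uU$ is the identity on $H$. Proposition~\ref{prop-net}, with $E=V$, $\theta=0$ and $t$ a multiple of $d$, shows that bounded subsets of $H$ are precompact.

By Gelfand's theorem, we may identify the closed subalgebra of $\LL$ generated by $H$ with $C(\Omega)$, for a compact space $\Omega$. This identification preserves norm and order, and $H$ separates the points of $\Omega$. For each $\omega\in\Omega$, the map $f\mapsto\uU f(\omega)$ is an upper expectation on $\LL$.

\begin{definition}
A point $\omega\in\Omega$ is \emph{permanent} if $\uU g(\omega)\ge g(\omega)$ for all $g\in C(\Omega)$.
\end{definition}
Mass placed at a permanent point is able to return there in the limit. These points take over the role of \v Skulj's minimal permanent classes, and they form an analogue of a Choquet boundary for $H$. The next two propositions correspond to the description of the finite-dimensional fixed point set as a convex inf-semilattice by \citet{akian}.

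\begin{proposition}\label{prop-max}
There are at most $N$ permanent points. For all $h,h'\in H$, the maximum of $h-h'$ on $\Omega$ is attained at a permanent point.
\end{proposition}
\begin{proof}
Given finitely many distinct permanent points $\omega_i$, choose $g_i\in C(\Omega)$ with disjoint supports, $0\le g_i\le1$ and $g_i(\omega_i)=1$. The sets $A_i=\{x\in\X\colon g_i(x)>0\}$ are disjoint. Since $\sup\uT^ng_i$ is non-increasing in $n$, we have $\sup\uT^m1_{A_i}\ge\sup\uU g_i=1$. So all $A_i$ are heavy, and there are at most $N$ of them.

Let $\{h_j\}_{j\ge1}$ be dense in $\{h''\in H\colon\|h''\|\le1\}$, and put
\[
\Psi=\sum_j2^{-j}(h-h_j+\|h\|+1)^2\in C(\Omega).
\]
Let $\Omega'$ be the compact set where $h-h'$ is maximal, and let $\omega$ maximise $\Psi$ on $\Omega'$. By the Hahn--Banach and Riesz theorems, there is a Radon probability measure $P$ on $\Omega$ with $P(h)=h(\omega)$ and $P(g)\le\uU g(\omega)$ for all $g\in C(\Omega)$. Consequently
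\[
P(h-h'')\ge(h-h'')(\omega)\quad\text{for all }h''\in H .
\]
Taking $h''=h'$ shows that $P(\Omega')=1$, whence $P(\Psi)\le\Psi(\omega)$. Expanding the squares as in \eqref{eq-energy} gives
\[
P(\Psi)\ge\Psi(\omega)+\sum_j2^{-j}P\big([(h-h_j)-(h-h_j)(\omega)]^2\big).
\]
So on the support of $P$ every $h-h_j$ equals its value at $\omega$. By density the same holds for $h-0$, and then for every element of $H$. Since $H$ separates points, $P$ is the point mass at $\omega$. This means that $\omega$ is permanent.
\end{proof}

Let $\omega_1,\dots,\omega_s$ be the permanent points. Define the \emph{basic} IEFs $M_i$, a map $r\colon H\to\RR^s$ and a set $\mathcal C$ by
\[
\uM_i(f)=\uU f(\omega_i),\qquad r(h)=(h(\omega_1),\dots,h(\omega_s)),\qquad\mathcal C=r(H).
\]
The basic IEFs are distinct. By Proposition~\ref{prop-max}, $r(h)\le r(h')$ if and only if $h\le h'$.

\begin{proposition}\label{prop-perm}
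The set $\mathcal C$ is a convex cone that is closed under minima and spans $\RR^s$. There is a permutation $\sigma$ of $\{1,\dots,s\}$ with $M_iT=M_{\sigma(i)}$ for all $i$.
\end{proposition}
\begin{proof}
Let $h,h'\in H$, and let $g$ be $h+h'$ or $\min(h,h')$. Then $\uU g\le g$, with equality at the permanent points. Hence $\mathcal C$ is closed under sums and minima, and
\begin{equation}\label{eq-sum}
r(\uU(h+h'))=r(h)+r(h').
\end{equation}
So $\mathcal C-\mathcal C$ is a vector sublattice of $\RR^s$. It contains the constants and separates the coordinates, and therefore equals $\RR^s$.

Define $\tau\colon\mathcal C\to\mathcal C$ by $\tau(r(h))=r(\uT h)$. This map is monotone and positively homogeneous, it fixes constants, and $\tau^d$ is the identity. It is subadditive by \eqref{eq-sum}, because $\uT\,\uU(h+h')\le\uU(\uT h+\uT h')$. Thus
\[
c+c'=\tau^d(c+c')\le\tau^{d-1}(\tau c+\tau c')\le c+c'\qquad(c,c'\in\mathcal C).
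\]
Equality holds throughout, and applying $\tau$ shows that $\tau$ is additive. It therefore extends to a linear map of $\RR^s$, which is positive since $\tau$ is monotone. This extension is a stochastic matrix with the stochastic inverse $\tau^{d-1}$, so it is a permutation matrix: $(\tau c)_i=c_{\sigma(i)}$. Finally, $\uM_i(\uT f)=(\tau r(\uU f))_i=\uM_{\sigma(i)}(f)$.
\end{proof}

For an IEF $E$ on $\X$, define
\[
\uE^\sharp(c)=\inf\{\uE(h)\colon h\in H,\ r(h)\ge c\},\qquad c\in\RR^s .
\]
This lies between $\min c$ and $\max c$. It is sublinear by \eqref{eq-sum} and the inequality $\uU(h+h')\le h+h'$. So it defines an IEF $E^\sharp$ on $\{1,\dots,s\}$, and
\begin{equation}\label{eq-sharp}
\uE^\sharp(r(h))=\uE(h)\quad\text{for }h\in H .
\end{equation}
Call an IEF $F$ on $\{1,\dots,s\}$ \emph{saturated} if $\uF(c)=\inf\{\uF(c')\colon c\le c'\in\mathcal C\}$ for all $c$, and \emph{$\sigma$-invariant} if $\uF\circ\tau=\uF$. Every $E^\sharp$ is saturated.

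\begin{theorem}\label{thm-class}
Let $T$ satisfy Doeblin's condition. Then $s\le N$, and the following hold.
\begin{enumerate}[(i)]
\item For all IEFs $E$, gambles $f$ and times $n$,
\begin{equation}\label{eq-decomp}
\Big|\uE(\uT^nf)-\uE^\sharp\big(\uM_{\sigma^n(1)}(f),\dots,\uM_{\sigma^n(s)}(f)\big)\Big|\le\delta_n\|f\|,\qquad\delta_n\to0 .
\end{equation}
\item The invariant IEFs correspond bijectively to the saturated $\sigma$-invariant IEFs $F$ on $\{1,\dots,s\}$, through $F=E^\sharp$ and
\begin{equation}\label{eq-inv}
\uE(f)=\max_{\pi\in F}\sum_{i=1}^s\pi_i\uM_i(f).
\end{equation}
\item The sequence $\{ET^n\}$ converges if and only if $E^\sharp$ is $\sigma$-invariant. The order of $\sigma$ is the least $p\ge1$ such that $\{ET^{np}\}$ converges for every $E$.
\end{enumerate}
Conversely, suppose that a continuous ITO admits a representation \eqref{eq-decomp}, for some finite family of IEFs $M_i$, some permutation $\sigma$ and some IEFs $E^\sharp$. Then it satisfies Doeblin's condition.
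\end{theorem}
\begin{proof}
(i): By \eqref{eq-sharp}, $\uE(\uU g)=\uE^\sharp(\uM_1(g),\dots,\uM_s(g))$. Take $g=\uT^nf$, and use \eqref{eq-U} and Proposition~\ref{prop-perm}.

(ii): Since $\uT$ is an order automorphism of $H$, the definition of $E^\sharp$ and \eqref{eq-sharp} show that
\begin{equation}\label{eq-equiv}
E^\sharp\text{ is $\sigma$-invariant}\quad\Longleftrightarrow\quad\uE(\uT h)=\uE(h)\text{ for all }h\in H .
\end{equation}
If $E$ is invariant, then $E^\sharp$ is therefore $\sigma$-invariant. Moreover $\uE=\uE\,\uU$, which is \eqref{eq-inv} with $F=E^\sharp$. Conversely, for a saturated $\sigma$-invariant $F$, formula \eqref{eq-inv} defines an invariant IEF with $\uE(h)=\uF(r(h))$ on $H$. Saturation then gives $E^\sharp=F$.

(iii): If $E^\sharp$ is $\sigma$-invariant, convergence follows from (i). If $\{ET^n\}$ converges, then for $h\in H$ the periodic sequence $\uE(\uT^nh)$ is constant, and \eqref{eq-equiv} applies. The claim about the order of $\sigma$ follows from (i) and from $M_iT^n=M_{\sigma^n(i)}$, as the $M_i$ are distinct.

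For the converse, fix $n\ge1$ with $\delta_n\le1/16$. The IEFs on a finite set form a totally bounded family. So there are states $x_1,\dots,x_l$ such that every $E_x^\sharp$ is within $1/8$ of some $E_{x_j}^\sharp$. By \eqref{eq-decomp},
\[
\uT^n1_A\le\max_j\uT^n1_A(x_j)+1/4\quad\text{for all }A .
\]
The maximum is a continuous upper probability. By (C2), it is at most $1/4$ whenever $\lambda(A)\le\eps$, for a suitable $\lambda$ and $\eps\le1/2$. This gives \eqref{eq-doeblin} with $S=\X$ and $m=n$.
\end{proof}

\citet{skulj13} asked whether every invariant IEF is a convex combination of extremal ones. Formula \eqref{eq-inv} says that it is a \emph{union} of convex combinations $\sum_i\pi_iM_i$. A single combination does not suffice. For the identity operator on three states every IEF is invariant, whereas the extremal ones in his sense are the faces of the simplex, whose convex combinations are polygons.

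\subsection{Accumulated rewards}
We now consider Bellman operators for which
\begin{equation}\label{eq-asym}
\|Bf-\uT f\|=o(\|f\|)\quad\text{as }\|f\|\to\infty .
\end{equation}
This holds for bounded rewards. If $\X$ is finite, it holds for every convex monotone map $B$ that commutes with the addition of constants, with $\uT f=\lim_{t\to\infty}B(tf)/t$. We do not assume that the optimality equation has a solution, so $B^nf$ may be at an unbounded distance from every linear function of $n$.

\begin{theorem}\label{thm-reward}
Let $T$ satisfy Doeblin's condition, let $d=\lcm(1,\dots,N)$, and let $B$ be a Bellman operator satisfying \eqref{eq-asym}.
\begin{enumerate}[(i)]
\item There is a gamble $\chi$ such that $\|B^{n+d}f-B^nf-d\chi\|\to0$ for every gamble $f$.
\item If $\{B^nf-n\gamma\}$ is bounded for some gamble $f$ and constant $\gamma$, then $B^{nd}f-nd\gamma$ converges uniformly for every $f$.
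\end{enumerate}
\end{theorem}
\begin{proof}
Write $f_n=B^nf$, and fix $b>0$ with $\|f_1-f_0\|\le b$. Then $\|f_{n+1}-f_n\|\le b$ for all $n$. All estimates below are uniform on $\X$.

\emph{Step 1: the average.} The gambles $w_n=f_n/n$ are bounded, and \eqref{eq-asym} gives $\|\uT w_n-w_n\|\to0$. Hence $\|\uT^kw_n-w_n\|\to0$ for every fixed $k$. By Theorem~\ref{thm-periodic}\,(ii), every power of $\uT$ is as close as we like, on the unit ball, to one of finitely many powers. It follows that
\[
\gamma_n:=\sup_k\|\uT^kw_n-w_n\|\to0 .
\]
For all $k$ and $n$ we have
\begin{equation}\label{eq-block}
f_{k+n}-f_k\le\uT^k(f_n-f)\le n(w_n+\gamma_n)+\|f\| .
\end{equation}
Summing over consecutive blocks of length $n$ gives $\limsup_kw_k\le w_n+\gamma_n+\|f\|/n$ at every state. So $w_n$ converges pointwise to a gamble $\chi$. Since $w_n$ is within $\gamma_n$ of $\uU w_n\in H$, the sequence is precompact and the convergence is uniform. Thus $\uT\chi=\chi$, and by non-expansiveness $\chi$ does not depend on $f$. Inequality \eqref{eq-block} now gives
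\begin{equation}\label{eq-block2}
f_{k+q}-f_k\le q(\chi+\gamma'_q)\quad\text{for all }k,\qquad\text{where }\gamma_q'\to0 .
\end{equation}

\emph{Step 2: the upper bound.} Apply Proposition~\ref{prop-period} with the lower sign, $S=\X$, $\theta=0$ and $E=E_x$. The resulting $P$ satisfies $P(\chi)\le\chi(x)$, because $\uT\chi=\chi$. By \eqref{eq-block2},
\[
f_n(x)-f_{n-d}(x)\le d\chi(x)+d\gamma'_q+\delta
\]
for all $n\ge n_0$, and $n_0$ does not depend on $x$. As $q$ can be taken large and $\delta$ small, the gambles $u_k=d\chi+f_k-f_{k+d}$ satisfy $u_k\ge-o(1)$.

\emph{Step 3: the lower bound.} Let $n\to\infty$. The following estimates are uniform in $0\le t\le n+1$. The function $\phi(a)=B^t(f_n+a\chi)$ of the real variable $a$ is convex at every state. We have $\phi(0)=f_{n+t}$, and $\|\phi(-n)-f_t\|\le\|f_n-n\chi-f\|=o(n)$. Step 1 also gives $f_{n+t}-f_t=n\chi+o(n)$. Hence
\[
d\chi=\uT^t(d\chi)\ge\phi(d)-\phi(0)\ge\frac dn\big(\phi(0)-\phi(-n)\big)=d\chi+o(1).
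\]
Take $h=f_n+d\chi$ and the single gamble $h_1=f_{n+d}$. Then
\[
Z_t=B^th-B^th_1=u_{n+t}+o(1),
\]
and we may use $\beta=1+d(\|\chi\|+b)$. By telescoping and Step 1, $\sum_{t<n}u_{n+t}=o(n)$. By Step 2, $Z_t\ge-o(1)$. Together these give $\sum_{t<n}\lambda(|Z_t|)=o(n)$.

Fix $\eta<\eps$ and $L=m$. The set $\{Z_t>\eta\}$ is heavy for only $o(n)$ times $t<n$. For large $n$ we can therefore choose a set $I$ of $J$ positive multiples $k\le n$ of $m$ for which $\{Z_{k-m}>\eta\}$ is not heavy. If $x$ is steady at such a time $k$, then $A_m$ is heavy, so it contains a state where $Z_{k-m}\le\eta$. Hence $Z_k(x)\le2\eta$. Lemma~\ref{lem-steady} with $E=V$ now gives
\[
\sup Z_K\le(3+\beta)\eta\quad\text{for }K=n\text{ and }K=n+1 .
\]
As $\eta$ is arbitrary, $u_{2n}\le o(1)$ and $u_{2n+1}\le o(1)$. With Step 2 this proves (i).

(ii): Replacing $B$ by $B-\gamma$, we may assume that $\gamma=0$. All orbits are then bounded, and $\chi=0$. Proposition~\ref{prop-net} with $E=V$ shows that $\{f_n\}$ is precompact. By (i), a cluster point $h$ of $\{f_{nd}\}$ satisfies $B^dh=h$. The distance $\|f_{nd}-h\|$ is then non-increasing, so it tends to $0$.
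\end{proof}

We close the section with three examples. They show that compactness cannot replace Doeblin's condition, and that neither tightness nor convexity can be dropped.

\begin{example}\label{ex-compact}
Let $\X$ be the circle $\RR/\mathbb Z$, with its usual distance $\varrho\le1/2$, together with an absorbing state $*$. For an irrational $\alpha$ and $x$ on the circle, put
\[
\uT f(x)=\sup_y\big[(1-\varrho(x+\alpha,y))f(y)+\varrho(x+\alpha,y)f(*)\big].
\]
If $\|f\|\le1$, then $\uT f$ is $2$-Lipschitz on the circle. So $\uT$ maps the unit ball into a compact set. For a precise chain this would imply asymptotic periodicity \citep{yosida}. However, let $f(*)=0$, and let $f\ge1$ be non-constant and $1$-Lipschitz on the circle. The supremum is then attained at $y=x+\alpha$, and $\uT^nf(x)=f(x+n\alpha)$.
\end{example}

\begin{example}
Take the non-negative integers and two more states $a$ and $z$. From $j$ the chain moves to $j+1$, and if $j$ is a power of $2$ it may move to $a$ instead. From $a$ and from $z$ it moves to $z$. Then $\uT^n1_{\{a\}}(0)$ is $1$ if $n-1$ is a power of $2$, and $0$ otherwise. Without tightness, even a single upper transition probability can thus be far from every eventually periodic sequence. This cannot happen for a precise countable chain.
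\end{example}

\begin{example}
Let $\X$ consist of the non-constant sequences in $\{0,1\}^{\mathbb Z}$, with the fair coin measure $\lambda$. For $i\ne j$, let $P_{ij}$ be $\lambda$ conditioned on $y_i=1$ and $y_j=0$. Put $\uT f=\sup_{i\ne j}P_{ij}(f)$ and
\[
\Gamma f(x)=\sup_{i\colon x_{i+1}=1}\ \inf_{j\colon x_{j+1}=0}P_{ij}(f).
\]
Doeblin's condition holds because $P_{ij}\le4\lambda$. The map $\Gamma$ satisfies $\Gamma f-\Gamma g\le\uT(f-g)$, but it is not convex. The coordinate gambles $e_k(x)=x_k$ satisfy $\Gamma e_k=e_{k+1}$: choose $i=k$ if $x_{k+1}=1$, and $j=k$ otherwise. So $\Gamma$ has a bounded orbit whose terms are at mutual distance $1$. In finite dimensions the Nussbaum--Sine theorem gives periodicity without convexity, and this example shows that it has no such extension to Doeblin's setting.
\end{example}

\section{Conclusions}
The main limit theorems for Markov chains on general state spaces remain true under imprecision. Tightness yields asymptotic limit periodicity, and tightness together with an accessibility condition characterises unique convergence. Doeblin's condition reduces the long term behaviour to finitely many basic IEFs, a permutation and a cone. The cone $\mathcal C$ is the only new ingredient in comparison with the precise theory. It equals $\RR^s$ for a precise chain, and in general it records how mass can pass between the permanent points.

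Two questions are not settled here. The classification in Theorem~\ref{thm-class} requires Doeblin's condition on the whole space, and one would expect a version with countably many basic IEFs for tight chains. In addition, Theorem~\ref{thm-periodic} gives no rate of convergence, and it remains to determine which chains approach their periodic limits geometrically fast.

\end{document}
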